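\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\Red}{{\mathcal R}}
\newcommand{\Emb}{{\mathcal E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Singular perturbations of quantum filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a continuously monitored quantum system in which a fast, strongly damped part is weakly coupled to a slow one. Adiabatic elimination gives a Lindblad equation for the average slow state, but feedback uses the state conditioned on the measurement record. We prove a general reduction theorem for this conditional state in finite dimension. The fast part may be mixed and non-Gaussian, it may emit at the fast rate, and it may be observed by any combination of counters and homodyne detectors. Suppose that the filter of the fast part alone forgets its initial state, which is automatic when the detector efficiencies are below one. Then the slow conditional state converges to the solution of a jump-diffusion stochastic master equation. The diffusive terms are given by a Fisher-type information of the fast record. The jumps come from the records that the unperturbed system cannot produce. Sampled feedback designed on the reduced equation is asymptotically optimal for the full system. An example shows that the theorem fails without the forgetting property.
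\end{abstract}

\section{Introduction}\label{sec:intro}

A quantum system under continuous measurement often evolves on two time-scales:
\begin{itemize}
\item a short one, on which an excited level or a meter relaxes and the detectors respond;
\item a long one, on which a weak coupling moves the state of interest.
\end{itemize}
Mirrahimi and Rouchon~\cite{MR} eliminated the short time-scale for an atom with one unstable level. They obtained a slow Lindblad equation and a slow formula for the mean photocurrent, and proposed these as a model for control under continuous measurement. The averaged half of this programme is now well understood. The second-order slow generator has Lindblad form for very general fast dynamics~\cite{ZMC,ACSR}, and this can fail at fourth order~\cite{TESR}; see~\cite{GSTV} for recent work.

A controller, however, does not see the average state. It sees one record, and the relevant state is the quantum filter, which solves a nonlinear stochastic master equation. Here the known reductions need special structure. The theorems of~\cite{GvH,BS,BvHS} treat fast dynamics that relax to a dark subspace, where nothing is emitted at the fast rate. They concern the underlying unitary evolution rather than the filter. Gaussian fast subsystems are treated formally in~\cite{CVH}. Limit theorems for filters are known for independent probes~\cite{Pel}, and for strong nondemolition measurements whose slow variable is a classical label~\cite{BBC}. None of this covers a slow quantum system read out through, say, a fluorescing atom. In that case the record is a fast process with memory, and its fine structure carries information on the slow state.

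The main result of this note, Theorem~\ref{thm:main}, is a reduction theorem for such filters. Its hypothesis is the stochastic counterpart of Tikhonov's stability condition: the filter of the fast part alone must forget its initial state. Under this hypothesis the slow conditional state obeys, in the limit, a stochastic master equation whose coefficients are computed from the fast record. Unlike the drift, these coefficients are nonlinear functionals of the fast dynamics. To our knowledge, no such theorem was available.

The proof uses several known ideas. These are Bernstein's blocks, Le Cam's use of square roots of likelihoods, the two-sided master equation for overlaps of output states~\cite{GM}, and the exterior-square criterion for forgetting~\cite{BFPP}. Local asymptotic normality of fast outputs, for a classical parameter in place of a slow quantum system, is studied in~\cite{CBG}. The key new step is an additivity estimate for the information in the record. It is uniform in the coupling and needs no lower bound on likelihoods.

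Section~\ref{sec:model} describes the model. Section~\ref{sec:red} constructs the slow equation and proves the theorem; the formulas needed in practice are collected at its end. Section~\ref{sec:phys} interprets the result and applies it to feedback. Section~\ref{sec:ex} gives an explicit example and a counterexample. The Appendix treats the stability of the fast filter.

\section{The two time-scale stochastic master equation}\label{sec:model}

Let $\HH$ be a finite-dimensional Hilbert space. The Hamiltonian $H$ and the finitely many jump operators $L_k$ are polynomials in a small parameter $\epsilon\ge0$. We write
\[
\DD[L]X=LXL^\dag-\tfrac12\{L^\dag L,X\},\qquad
\MM[L]\rho=L\rho+\rho L^\dag-\Tr\big((L+L^\dag)\rho\big)\rho,
\]
\[
\LL^\epsilon=-i[H,\cdot\,]+\sum_k\DD[L_k]=\LL_0+\epsilon\LL_1+\epsilon^2\LL_2+\cdots .
\]
Some of the $L_k$ are monitored by homodyne detection. Others are divided into groups $c$, each feeding one counter, and we set $J_cX=\sum_{k\in c}L_kXL_k^\dag$. The remaining ones are not monitored. An efficiency $\eta$ is modelled by splitting $L_k$ into a monitored operator $\sqrt\eta L_k$ and an unmonitored one $\sqrt{1-\eta}L_k$. The filter solves
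\begin{equation}\label{eq:full}
d\rho=\LL^\epsilon\rho\,dt+\sum_{k\ \mathrm{homodyne}}\MM[L_k]\rho\,dW_k
+\sum_c\Big(\frac{J_c\rho}{\Tr J_c\rho}-\rho\Big)\big(dN_c-\Tr(J_c\rho)\,dt\big),
\end{equation}
where the $W_k$ are the innovations and $N_c$ counts the clicks of counter $c$.

We make three assumptions.
\begin{itemize}
\item[(A1)] $\HH=(\HH_A\otimes\HH_B)\oplus\HH_e$. At $\epsilon=0$, the operators $L_k$ and $Z=-iH-\frac12\sum_kL_k^\dag L_k$ leave $\HH_A\otimes\HH_B$ invariant and act there as $L_k^A\otimes1$ and $Z^A\otimes1$. There are a faithful state $\bar\sigma$ on $\HH_A$ and a channel $\Red$ from $\HH$ to $\HH_B$ such that $e^{t\LL_0}X\to\bar\sigma\otimes\Red X$ for every $X$.
\item[(A2)] With $\Emb X=\bar\sigma\otimes X$, we have $\Red\LL_1\Emb=0$.
\item[(A3)] Consider the filter of $A$ alone at $\epsilon=0$. For every state $\sigma$, if the record is generated from $\sigma$, then the filters started at $\sigma$ and at $\bar\sigma$ satisfy $\EE\|\sigma_t-\bar\sigma_t\|_1\to0$ as $t\to\infty$.
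\end{itemize}
Thus $B$ is the slow system, $A$ is a meter, and $\HH_e$ holds the unstable states. On $\HH_A\otimes\HH_B$ the map $\Red$ is the partial trace. Assumption (A1) covers any ancilla that relaxes to a unique steady state: take for $\HH_A$ the support of that state. It also covers any attractive decoherence-free subspace, with $\dim\HH_A=1$; then (A3) is void. Assumption (A2) says that nothing moves on the time-scale $1/\epsilon$. The slow time is therefore $\tau=\epsilon^2t$.

\begin{prop}\label{prop:eff}
Under (A1), if every monitored operator has efficiency $\eta<1$, then (A3) holds.
\end{prop}

The proof is in the Appendix. For perfect detectors, (A3) holds under the purification condition of~\cite{BFPP}. It also holds when the clicks of some counter recur and reset $A$ to a fixed state.

We use the linear form of~\eqref{eq:full}, see~\cite{BH}. Cut time into unit steps. Let $y$ be the record of one step, and let $dy$ be its reference law, a product of Wiener and Poisson measures. The linear stochastic Schr\"odinger equation defines an isometry
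\[
V^\epsilon:\HH\to L^2(dy;\HH\otimes\XX_0),
\]
where $\XX_0$ is the $L^2$ space of the unobserved noise. By Picard iteration $V^\epsilon=V+\epsilon V'+\cdots$ is analytic in $\epsilon$. On $\HH_A\otimes\HH_B$ we have $V=V^A\otimes1$. Put
\[
\II^\epsilon_yX=\Tr_{\XX_0}V^\epsilon_yXV_y^{\epsilon\dag},\qquad \II_y=\II_y^0,\qquad \Phi=\int\II_y\,dy=e^{\LL_0},
\]
and define $\II^A_y$ from $V^A$ in the same way. For a record of several steps, these symbols denote the composed maps. The record has density $\Tr\II^\epsilon_y\rho(0)$, and the filter is the normalization of $\II^\epsilon_y\rho(0)$.

For a family of maps $\WW_y$ we use the norm $\|\WW\|=\sup_{\|X\|_1\le1}\int\|\WW_yX\|_1dy$. It is submultiplicative. It equals $1$ for an \emph{instrument}, that is, a completely positive family with trace-preserving integral. We write $\widehat X=X/\Tr X$. For positive $X$ and $X'$,
\begin{equation}\label{eq:norm}
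\Tr X\;\|\widehat X-\widehat X'\|_1\le2\|X-X'\|_1 ,
\end{equation}
whatever state is chosen for $\widehat X'$ when $X'=0$. Constants $C,c>0$ may change from line to line. They never depend on $\epsilon$, on lengths of time intervals, or on initial states.

The next lemma, also proved in the Appendix, is the only use of (A3).

\begin{lem}\label{lem:forget}
For records $y$ of $\ell\ge2$ steps, let $\sigma_y$ be the normalization of $\II_y^A\bar\sigma$. Let $\sigma'_y$ be the same state computed from the second half of $y$. Then
\begin{align}
\big\|\II^A_y-\sigma_y\Tr\II^A_y(\cdot)\big\|&\le Ce^{-c\ell},\label{eq:fa}\\
\big\|\II_y-\sigma'_y\otimes\Red\II_y(\cdot)\big\|&\le Ce^{-c\ell}.\label{eq:fb}
\end{align}
Both approximating families are instruments.
\end{lem}

\section{Slow/fast reduction of the filter}\label{sec:red}

\subsection{The drift}

By (A1), $\Phi^n=\Emb\Red+O(e^{-cn})$, $\Phi\Emb=\Emb$ and $\Red\Phi=\Red$. By (A2), $e^{t\LL_0}\LL_1\Emb$ decays exponentially. The Dyson series then gives, for $1\le T\le1/\epsilon$,
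\begin{equation}\label{eq:mean}
\Red e^{T\LL^\epsilon}\Emb=1+\epsilon^2T\LL_{s,T}+O(\epsilon^3T^3),\qquad \LL_{s,T}=\LL_s+O(1/T),
\end{equation}
where $\LL_{s,T}$ does not depend on $\epsilon$ and
\begin{equation}\label{eq:Ls}
\LL_s=\Red\LL_2\Emb+\int_0^\infty\Red\LL_1e^{t\LL_0}\LL_1\Emb\,dt
\end{equation}
is the usual generator of adiabatic elimination.

We need a one-sided form of (A2). Let $\KK X=\int\Tr_{\XX_0}V_y'XV_y^\dag\,dy$, and fix a Stinespring isometry $U$ of $\Red$. On $\HH_A\otimes\HH_B$, both $U$ and $V$ act trivially on $B$. Hence $\Red\KK\Emb X=bX$ for some operator $b$. Differentiating $\Red e^{\LL^\epsilon}\Emb$ at $\epsilon=0$ gives $bX+Xb^\dag=0$ for all $X$, so $b$ is an imaginary scalar. Multiplying $V^\epsilon$ by $e^{-\epsilon b}$ does not change $\II^\epsilon$. We may therefore assume
\begin{equation}\label{eq:center}
\Red\KK\Emb=0 .
\end{equation}

\subsection{The noise}

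Take a window of consecutive steps and a subset $I$ of them. Start from $\Emb\rho$, apply $V^\epsilon$ at the steps of $I$ and $V$ at the other steps, and end with $U$. After purifying $\bar\sigma$, this is an isometry from $\HH_B$ to $L^2(dy;\XX\otimes\HH_B)$. Here $y$ is the record of the window and $\XX$ gathers all other factors. For $\epsilon|I|\le1$ it has the expansion, in $L^2$,
\begin{equation}\label{eq:amp}
\Omega_y\otimes1+\epsilon S_{I,y}+O(\epsilon^2|I|^2),\qquad \Omega_y\in\XX,\qquad S_I=\sum_{k\in I}S_k ,
\end{equation}
where $S_k$ has $V'$ in place of $V$ at step $k$.

Let $(B_a)_{a\ge1}$ be a Hilbert--Schmidt orthonormal basis of operators on $\HH_B$. Write $S=\sum_aS^a\otimes B_a$ and $|S|^2=\sum_a|S^a|^2$. For $k<l$, the $L^2$ inner product of $S_k$ and $S_l$ contains the factor $\Phi^{l-k-1}\KK\Emb$, which is $O(e^{-c(l-k)})$ by~\eqref{eq:center}. Hence
\begin{equation}\label{eq:S}
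\int|S_{I,y}|^2dy\le C|I| .
\end{equation}

Let $G(y)$ be the Gram matrix of the vectors $\Omega_y,(S^a_{I,y})_a$, with index $0$ for $\Omega_y$. Thus $\Tr G=|\Omega|^2+|S_I|^2$. To any positive matrix $G$ of this size we attach
\begin{equation}\label{eq:xi}
\xi_G=\sum_a\frac{G_{0a}}{G_{00}}B_a\quad(\text{if }G_{00}>0),\qquad J_GX=\sum_{a,b\ge1}G_{ba}B_aXB_b^\dag .
\end{equation}
The first two terms of~\eqref{eq:amp} then act on $B$ by
\begin{equation}\label{eq:act}
X\mapsto G_{00}X+\epsilon G_{00}(\xi_GX+X\xi_G^\dag)+\epsilon^2J_GX ,
\end{equation}
where the middle term is zero if $G_{00}=0$.

\begin{lem}\label{lem:loc}
Let $I$ be an interval of at most $T$ steps, and let $I_\ell$ be $I$ extended by $\ell\ge2$ steps on each side. Let $G$ be computed in a window containing $I_\ell$, and $G^\loc$ in the window $I_\ell$. Then $G^\loc$ is the integral of $G$ over the records outside $I_\ell$, and
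\[
\int\Tr G\;\|\widehat G-\widehat G^\loc\|_1\,dy\le CT^2e^{-c\ell}.
\]
\end{lem}

\begin{proof}
Regard the pair $(\Omega\otimes1,S_I)$ as one operator with values in $\XX\otimes\HH_B\otimes\CC^2$. Tracing out $\XX$ gives a completely positive map, and $G$ is a fixed linear coordinate for it. This map is
\[
\Red\,\II_{y_+}\II_b\,\WW_z\,\II_a\II_{y_-}\Emb .
\]
Here $z$ is the record in $I$, $a$ and $b$ are the records in the two margins, and $y_\pm$ are the outer records. The family $\WW_z$ is completely positive with $\|\WW\|\le CT^2$, and the factor $\CC^2$ is a spectator afterwards. Integrating over $y_\pm$ gives the first claim. Next replace $\II_a$ and $\II_b$ using~\eqref{eq:fa} and~\eqref{eq:fb}, at a cost $CT^2e^{-c\ell}$. The result is a nonnegative scalar multiple of $\Red\II_b\WW_z\II_a\Emb$, which corresponds to $G^\loc$. Conclude by~\eqref{eq:norm}.
\end{proof}

Let $I$ have $T$ steps, and let both margins tend to infinity. By Lemma~\ref{lem:loc}, the law of $\widehat G$ under the weight $\Tr G\,dy$ converges to a finite measure $\mu_T$ on the positive matrices of trace one. If both margins are at least $\ell$, then for Lipschitz $\varphi$,
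\begin{equation}\label{eq:mu}
\Big|\int\Tr G\,\varphi(\widehat G)\,dy-\int\varphi\,d\mu_T\Big|\le CT^2e^{-c\ell}\,\mathrm{Lip}(\varphi).
\end{equation}
We split $\mu_T$ according to whether the unperturbed likelihood $G_{00}$ vanishes:
\begin{equation}\label{eq:coef}
\mathcal C_T=\frac1T\int_{G_{00}>0}G_{00}\;\xi_G\otimes\xi_G\;d\mu_T,\qquad
\nu_T=\frac1T\,\big(\text{image of }\mu_T|_{\{G_{00}=0\}}\text{ under }G\mapsto J_G\big).
\end{equation}
The tensor product is over the reals, so $\mathcal C_T$ is a covariance. The measure $\nu_T$ lives on the compact set of completely positive maps $J$ with $\Tr J(1)=1$. Since $G_{00}|\xi_G|^2\le\Tr G-G_{00}$, both are bounded uniformly in $T$ by~\eqref{eq:S}.

Let $(\mathcal C,\nu)$ be any limit point as $T\to\infty$ along powers of two. Write $\mathcal C=\sum_kM_k\otimes M_k$ with finitely many operators $M_k$ on $\HH_B$. The slow equation is
\begin{equation}\label{eq:slow}
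d\rho_s=\LL_s\rho_s\,d\tau+\sum_k\MM[M_k]\rho_s\,dW_k
+\int\Big(\frac{J\rho_s}{\Tr J\rho_s}-\rho_s\Big)\big(N(d\tau,dJ)-\Tr(J\rho_s)\,\nu(dJ)\,d\tau\big).
\end{equation}
The $W_k$ are independent Wiener processes, and $N$ is a point process with intensity $\Tr(J\rho_s)\nu(dJ)d\tau$.

\subsection{The approximation theorem}

Put $\DD[J]X=JX-\frac12\{J^*(1),X\}$. Let $\mathcal P$ be the set of product states on $\HH_A\otimes\HH_B$.

\begin{thm}\label{thm:main}
Assume (A1)--(A3).
\begin{itemize}
\item[(i)] The map $\LL_s-\sum_k\DD[M_k]-\int\DD[J]\,\nu(dJ)$ is a Lindblad generator. Equation~\eqref{eq:slow} has a state-valued solution, unique in law, for each initial state. This law does not depend on the chosen limit point $(\mathcal C,\nu)$.
\item[(ii)] Let $\rho^\epsilon$ solve~\eqref{eq:full} with $\rho^\epsilon(0)=\sigma^\epsilon\otimes\rho_0^\epsilon$, where the states $\sigma^\epsilon$ are arbitrary and $\rho_0^\epsilon\to\rho_0$. As $\epsilon\to0$, the finite-dimensional distributions of $\tau\mapsto\Red\rho^\epsilon(\tau/\epsilon^2)$ converge to those of the solution of~\eqref{eq:slow} started at $\rho_0$. The convergence is uniform for times in bounded intervals.
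\item[(iii)] For every initial state and all $t\ge\ell\ge2$, we have $\EE\operatorname{dist}(\rho^\epsilon(t),\mathcal P)\le C(\epsilon\ell+e^{-c\ell})$.
\end{itemize}
\end{thm}

\begin{rem}
Part (i) says that~\eqref{eq:slow} is a true quantum filter: it unravels part of the dissipation in $\LL_s$, and the rest is unobserved. In (ii) we do not claim convergence of paths in the Skorokhod topology. Slow/fast filters are known to develop thin spikes~\cite{TBB}, which can prevent it.
\end{rem}

\begin{proof}
Over the last $\ell$ steps before $t$ we have $\|\II^\epsilon-\II\|\le C\epsilon\ell$. So (iii) follows from~\eqref{eq:fb} and~\eqref{eq:norm}. We prove (i) and (ii) in five steps.

\smallskip\noindent\emph{Step 1: the coupling can be switched off during a small fraction of the time.}
Let $\Psi_n$ be the vector obtained by applying $V^\epsilon$ $n$ times to a purified initial state. Let $\widetilde\Psi_n$ be obtained by using $V$ instead at the steps of a set $O$. We claim that
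\begin{equation}\label{eq:switch}
\|\Psi_n-\widetilde\Psi_n\|^2\le C(\epsilon+\epsilon^2|O|).
\end{equation}
Let $X_k$ be the partial trace of $\ket{\Psi_k}\bra{\widetilde\Psi_k}$ onto $\HH$. Then $\|X_k\|_1\le1$ and $\Tr X_n=\langle\widetilde\Psi_n,\Psi_n\rangle$. At a step outside $O$, $X_{k+1}=e^{\LL^\epsilon}X_k$ and the trace is unchanged. At a step in $O$,
\[
X_{k+1}=\Phi X_k+\epsilon\KK X_k+O(\epsilon^2).
\]
In both cases $X_{k+1}=\Phi X_k+O(\epsilon)$, so $X_k=\Emb\Red X_k+O(\epsilon+e^{-ck})$. By~\eqref{eq:center}, a step in $O$ changes the trace by $O(\epsilon^2+\epsilon e^{-ck})$. Summing gives~\eqref{eq:switch}. The unnormalized filters of the two models differ in $L^1(dy)$ by at most $2\|\Psi_n-\widetilde\Psi_n\|$.

\smallskip\noindent\emph{Step 2: reduction to a Markov chain on $B$.}
Let $\ell=\lceil\log^2(1/\epsilon)\rceil$, and let $T$ be the power of two in $[\ell^2,2\ell^2)$. Divide time into periods of length $D=T+3\ell$. The record of a period is $(s,a,z,b)$, with lengths $\ell,\ell,T,\ell$. Switch the coupling off outside the $z$ parts. Up to a fixed slow time this concerns $O(\epsilon^{-2}\ell/T)$ steps, so the error in~\eqref{eq:switch} tends to zero.

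For $w=(a,z,b)$ define an instrument on $B$, and a state depending on the record, by
\[
\Lambda_w=\Red\,\II_b\II^\epsilon_z\II_a\Emb,\qquad
r_j=\text{normalization of }\Lambda_{w_j}\cdots\Lambda_{w_1}\rho_0^\epsilon .
\]
Consider $j$ periods of the switched model. Replace every $\II_b$ using~\eqref{eq:fb}. Every $\II_a$ then acts on $\HH_A\otimes\HH_B$, and we replace it using~\eqref{eq:fa}. All the factors are instruments, so the total error is at most $Cje^{-c\ell}$. This tends to zero for $j=O(\epsilon^{-2})$. The resulting unnormalized state is a nonnegative multiple of $\sigma'_{b_j}\otimes\Lambda_{w_j}\cdots\Lambda_{w_1}\rho_0^\epsilon$.

During a further time at most $D$, the true instrument is within $C\epsilon D$ of the unperturbed one, which leaves the $B$ factor of a product state unchanged. By~\eqref{eq:norm}, under the true law,
\begin{equation}\label{eq:close}
\EE\,\big\|\Red\rho^\epsilon(\tau/\epsilon^2)-r_{\lfloor\tau/(\epsilon^2D)\rfloor}\big\|_1\to0,
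\end{equation}
uniformly for bounded $\tau$.

Integrating out a record $s$ in the switched model gives $\Phi^\ell=\Emb\Red+O(e^{-c\ell})$. Hence, up to a fixed slow time, the true law of $(w_1,\dots,w_j)$ is within $o(1)$, in total variation, of the law with density $\Tr\Lambda_{w_j}\cdots\Lambda_{w_1}\rho_0^\epsilon$. Under that law $(r_j)$ is a Markov chain. It remains to find its limit.

\smallskip\noindent\emph{Step 3: the generator of the chain.}
Fix a polynomial $f$ on Hermitian operators and a state $\rho$ of $B$. All estimates below are uniform in $\rho$. For $X\ge0$ put
\[
g(X)=\Tr X\,\big[f(\widehat X)-f(\rho)-Df(\rho)(\widehat X-\rho)\big],\qquad g(0)=0 .
\]
This function is Lipschitz and homogeneous of degree one. By~\eqref{eq:mean},
\begin{equation}\label{eq:gen}
\EE\big[f(r_1)\mid r_0=\rho\big]-f(\rho)=\epsilon^2T\big(Df(\rho)\LL_s\rho+o(1)\big)+\int g(\Lambda_w\rho)\,dw .
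\end{equation}
For $\Omega\in\XX$ and $S:\HH_B\to\XX\otimes\HH_B$, define
\[
h(S)=\epsilon^{-2}g\big(\Tr_\XX(\Omega\otimes1+\epsilon S)\rho(\Omega\otimes1+\epsilon S)^\dag\big),\qquad
q(\xi,\xi')=\tfrac12D^2f(\rho)\big[\MM[\xi]\rho,\MM[\xi']\rho\big].
\]
The form $q$ is real bilinear. Let $\psi$ purify $\rho$. Then $\epsilon^2h(S)=F(\Omega\otimes\psi+\epsilon S\psi)$, where $F(\Psi)$ is $g$ evaluated at the marginal of $\ket\Psi\bra\Psi$ on $B$.

The function $F$ is homogeneous of degree two and smooth away from $0$. It satisfies $\|D^kF(\Psi)\|\le C|\Psi|^{2-k}$ for $k\le3$, with $C$ independent of $\XX$. In particular $DF$ is globally Lipschitz. Both $F$ and $DF$ vanish at $\Omega\otimes\psi$. Therefore, uniformly in $\Omega$ and $\epsilon$,
\begin{align}
|h(S)-h(S')|&\le C(|S|+|S'|)\,|S-S'|,\label{eq:h1}\\
|h(S+S')-h(S)-h(S')|&\le C|S|\,|S'| .\label{eq:h2}
\end{align}
If $|S|\le m|\Omega|$ with $\epsilon m\le\frac12$, Taylor's formula and~\eqref{eq:act} give
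\begin{equation}\label{eq:h3}
h(S)=|\Omega|^2q(\xi,\xi)+O(\epsilon m|S|^2),\qquad |\Omega|^2\xi=\sum_a\langle\Omega,S^a\rangle B_a .
\end{equation}
If $\Omega=0$, then $h(S)=g(J_G\rho)$, where $G$ is the Gram matrix of $(\Omega,S)$.

By~\eqref{eq:act}, $h(S)=\Tr G\,h_\epsilon(\widehat G)$ for a function $h_\epsilon$ with Lipschitz constant $C\epsilon^{-2}$. By~\eqref{eq:h1}, $|h_\epsilon|\le C$. Put $\theta_T(\epsilon)=\int h_\epsilon\,d\mu_T$. Equations \eqref{eq:amp}, \eqref{eq:S}, \eqref{eq:h1} and~\eqref{eq:mu} give
\begin{equation}\label{eq:theta}
\epsilon^{-2}\int g(\Lambda_w\rho)\,dw=\theta_T(\epsilon)+O(\epsilon T^{5/2})+O(\epsilon^{-2}T^2e^{-c\ell})=\theta_T(\epsilon)+o(1).
\end{equation}
For a \emph{fixed} $T$, dominated convergence gives, uniformly in $\rho$,
\begin{equation}\label{eq:theta0}
\theta_T(\epsilon)\to\theta_T(0):=\int_{G_{00}>0}G_{00}\,q(\xi_G,\xi_G)\,d\mu_T+\int_{G_{00}=0}g(J_G\rho)\,d\mu_T .
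\end{equation}
In~\eqref{eq:theta}, however, $T$ grows as $\epsilon\to0$. The next step lets us exchange the two limits.

\smallskip\noindent\emph{Step 4: additivity, uniformly in $\epsilon$.}
We claim that for all $T\ge64$ and $\epsilon\le1/64$,
\begin{equation}\label{eq:add}
|\theta_{2T}(\epsilon)-2\theta_T(\epsilon)|\le C\big(T^{3/4}+T^2\epsilon^{1/3}\big).
\end{equation}
Take an interval of $2T$ steps in a window with large margins, and let $n=\lfloor\sqrt T/3\rfloor$. Let $I$ be the first half of the interval. Let $I'$ be the second half without its first $3n$ steps. By~\eqref{eq:S} and~\eqref{eq:h1}, dropping these $3n$ steps changes the integrals of $h$ by $O(\sqrt{Tn})=O(T^{3/4})$. With $S=S_I$ and $S'=S_{I'}$, it therefore suffices to bound the integral of
\[
\Delta=h(S+S')-h(S)-h(S'),
\]
uniformly in the margins.

Let $G$ and $G'$ be the Gram matrices of $(\Omega,S)$ and $(\Omega,S')$. Let $G^\loc$ and $G'^{\,\loc}$ be their local versions for the windows $I_n$ and $I'_n$. Where $G=0$ we set $\widehat G=\widehat G^\loc$, and likewise for $G'$. Let $\delta=CT^2e^{-cn}$ be the bound of Lemma~\ref{lem:loc}, and let $P=|\Omega|^2dy$ be the unperturbed law. For $1\le m\le\epsilon^{-1/3}$ define
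\begin{align*}
\mathsf N&=\{\widehat G^\loc_{00}<2m^{-2}\},& \mathsf E&=\{\|\widehat G-\widehat G^\loc\|_1>m^{-2}\},\\
\mathsf N'&=\{\widehat G'^{\,\loc}_{00}<2m^{-4}\},& \mathsf E'&=\{\|\widehat G'-\widehat G'^{\,\loc}\|_1>m^{-4}\}.
\end{align*}
By~\eqref{eq:S} and Lemma~\ref{lem:loc},
\begin{equation}\label{eq:bad}
P(\mathsf N)\le CTm^{-2},\quad P(\mathsf N')\le CTm^{-4},\quad
\int_{\mathsf E}\Tr G\le m^2\delta,\quad \int_{\mathsf E'}\Tr G'\le m^4\delta .
\end{equation}

The event $\mathsf N$ is decided before $I'$ begins, and from then on $S'$ is produced by an operator of norm at most $CT$. So $\int_{\mathsf N}|S'|^2\le CT^2P(\mathsf N)$. The event $\mathsf N'$ depends on a window that starts $2n$ steps after $I$ ends, and $\Phi^{2n}=\Emb\Red+O(e^{-cn})$. So $\int_{\mathsf N'}|S|^2\le CT(P(\mathsf N')+e^{-cn})$. By~\eqref{eq:h2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:bad2}
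\int_{\mathsf N\cup\mathsf N'\cup\mathsf E\cup\mathsf E'}|\Delta|\le CT^2\big(m^{-1}+m^2e^{-cn}\big).
\end{equation}

Outside these four events, $\widehat G_{00}\ge m^{-2}$ and $\widehat G'_{00}\ge m^{-4}$. Hence $|S|\le m|\Omega|$ and $|S'|\le m^2|\Omega|$. Since $2\epsilon m^2\le\frac12$, \eqref{eq:h3} gives
\[
\Delta=2|\Omega|^2q(\xi,\xi')+O\big(\epsilon m^2(|S|^2+|S'|^2)\big),
\]
where $\xi$ and $\xi'$ come from $\widehat G$ and $\widehat G'$. The remainder integrates to $O(\epsilon m^2T)$. We treat the main term in three moves.

First, replace $\xi$ by the operator $\xi^\loc$ computed from $\widehat G^\loc$. We have $|\xi-\xi^\loc|\le Cm^4\|\widehat G-\widehat G^\loc\|_1$ and $|\xi'|\le m^2$, so this costs $Cm^6\delta$.

Second, extend the integral to the whole complement of $\mathsf N$. There $|\xi^\loc|\le m$, and $|\Omega|^2\xi'=\sum_a\langle\Omega,S'^a\rangle B_a$ is well defined. By~\eqref{eq:bad} this costs at most
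\[
Cm\sqrt T\,P(\mathsf N'\cup\mathsf E\cup\mathsf E')^{1/2}\le CTm^{-1}+Cm^3\sqrt{T\delta}.
\]

Third, what remains is a fixed linear combination of coordinates of operators
\[
\Xi=\int\varphi\sum_a\langle\Omega,S'^a\rangle B_a\,dy,
\]
where $\varphi$ depends only on the record in $I_n$ and $|\varphi|\le m$. Put $Y=\int\varphi(y)\,\II^A_y\bar\sigma\,dy$, the integral being over that record, so that $\|Y\|_1\le m$. Then
\[
\Xi X=\sum_{k\in I'}\Red\KK\Phi^{n_k}(Y\otimes X)\qquad\text{with all }n_k\ge2n .
\]
By~\eqref{eq:center}, $\|\Xi\|\le CmTe^{-cn}$.

Altogether, for some $c>0$,
\[
\Big|\int\Delta\Big|\le CT^2\big(m^{-1}+m^6e^{-cn}+\epsilon m^2\big).
\]
The choice $m=\min(\epsilon^{-1/3},e^{cn/7})$ bounds this by $C(T^2\epsilon^{1/3}+1)$. Letting the margins tend to infinity proves~\eqref{eq:add}.

\smallskip\noindent\emph{Step 5: conclusion.}
Divide~\eqref{eq:add} by $2T$ and sum over scales. For powers of two $64\le T_0\le T$,
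\[
\Big|\frac{\theta_T(\epsilon)}T-\frac{\theta_{T_0}(\epsilon)}{T_0}\Big|\le C\big(T_0^{-1/4}+T\epsilon^{1/3}\big).
\]
Letting $\epsilon\to0$ at fixed $T$ shows that $\theta_T(0)/T$ is a Cauchy sequence. By~\eqref{eq:coef} and~\eqref{eq:theta0}, its limit is
\[
\theta=\sum_kq(M_k,M_k)+\int g(J\rho)\,\nu(dJ),
\]
for every limit point $(\mathcal C,\nu)$. Now take $T=T(\epsilon)$ as in Step 2, and let $\epsilon\to0$ and then $T_0\to\infty$. This gives $\theta_{T(\epsilon)}(\epsilon)/T(\epsilon)\to\theta$. Since $T/D\to1$, equations~\eqref{eq:gen} and~\eqref{eq:theta} yield, uniformly in $\rho$,
\[
\frac{\EE[f(r_1)\mid r_0=\rho]-f(\rho)}{\epsilon^2D}\longrightarrow Df(\rho)\LL_s\rho+\theta .
\]
The right side is the generator of~\eqref{eq:slow} applied to $f$. It is continuous in $\rho$ and does not depend on the limit point.

The state space is compact and polynomials are dense in its continuous functions. So the chains $r_{\lfloor\tau/(\epsilon^2D)\rfloor}$ are tight in Skorokhod space, and every limit solves the martingale problem of this generator~\cite[Chs.~3--4]{EK}. Such a solution is a weak solution of~\eqref{eq:slow}, with $N$ obtained by thinning a Poisson measure of finite total rate~\cite{Kur}. Between the atoms of that measure the coefficients are polynomial. Hence pathwise uniqueness holds, and so does uniqueness in law. The limit has no fixed time of discontinuity. With Step 2 and~\eqref{eq:close}, this proves (ii) and the last two assertions of (i).

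For the first assertion of (i), expand the averaged map in~\eqref{eq:mean} using~\eqref{eq:amp}. The second-order amplitude is paired only with $\Omega\otimes1$. So, for some operator $K_T$,
\[
\LL_{s,T}X=\frac1T\int J_GX\,d\mu_T+K_TX+XK_T^\dag .
\]
When $G_{00}>0$, the map $X\mapsto J_GX-G_{00}\xi_GX\xi_G^\dag$ is completely positive, because it corresponds to a Schur complement of $G$. Hence
\[
\LL_{s,T}-\frac1T\int_{G_{00}>0}G_{00}\,\DD[\xi_G]\,d\mu_T-\int\DD[J]\,\nu_T(dJ)
\]
is a Lindblad generator. Lindblad generators form a closed cone, and we pass to the limit.
\end{proof}

In practice the slow filter is obtained as follows. Its drift is the generator~\eqref{eq:Ls} of the averaged theory. For the noise, let the coupling act during a long time $T$ inside a much longer stationary record, and expand the conditional map on $B$ as in~\eqref{eq:act}. On records that are possible without the coupling, the covariance of $\xi$ per unit time gives the operators $M_k$. On records that are impossible without it, the second-order term gives the jumps $J$ and their rates.

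\section{Physical interpretation}\label{sec:phys}

\emph{Dark fast dynamics.} Take the atom of~\cite{MR}. Here $\HH_B$ is spanned by the ground states $\ket{g_k}$, $\HH_e=\CC\ket e$, $\dim\HH_A=1$ and $L_k=\sqrt{\Gamma_k}\ket{g_k}\bra e$. Let
\[
H=\epsilon H_1+\epsilon^2\sum_k\delta_k\ket{g_k}\bra{g_k},\qquad H_1=\sum_k\big(\Omega_k\ket{g_k}\bra e+\Omega_k^*\ket e\bra{g_k}\big),
\]
so that the detunings are of the order of the pumping rate. Let one counter of efficiency $\eta$ collect all photons. The unperturbed record is empty, and the first-order amplitude carries one photon. Hence $\xi=0$, and~\eqref{eq:slow} has the single jump
\[
\rho_s\mapsto\eta\sum_k4\Gamma_k\,Q_{s,k}\rho_sQ_{s,k}^\dag,\qquad Q_{s,k}=\frac{\ket{g_k}\bra eH_1}{\sum_l\Gamma_l}.
\]
For $\eta=1$, its rate is the slow output of~\cite{MR}.

\emph{Bright meters.} Now let $\HH_e=0$, let the $L_k$ be independent of $\epsilon$, and let the coupling be $\epsilon F\otimes B$ with $F$ and $B$ Hermitian and $\Tr F\bar\sigma=0$. Then $\xi=\zeta B$, where
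\[
\zeta=-i\int_I\frac{\Tr(E_tF\sigma_t)}{\Tr(E_t\sigma_t)}\,dt .
\]
Here $\sigma_t$ is the filter of the meter and $E_t$ is its backward effect operator, so the integrand is the weak value of $F$ in the past quantum state~\cite{GJM}. The quantity $2\operatorname{Re}\zeta$ is the score of the record for a classical parameter multiplying $F$.

Thus $M_k=m_kB$ with complex numbers $m_k$, and $4\sum_k(\operatorname{Re}m_k)^2$ is the Fisher information of the meter record per unit time. This part of the noise measures $B$. The imaginary parts are random rotations generated by $B$, which the observer knows and can undo. Photon counting can therefore give a diffusive slow filter.

\emph{Control.} Suppose that the terms of order $\epsilon$ and higher depend on a control $u$ in a finite set, and that (A2) holds for each $u$. The amplitudes $\Omega_k$ above are an example. Then $\LL_s$, $M_k$ and $\nu$ depend on $u$. Let $P^u_\tau$ be the Markov semigroup of~\eqref{eq:slow}.

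\begin{cor}
Let the initial state be $\sigma\otimes\rho_0$, and let $v$ be a continuous function on the states of $B$.
\begin{itemize}
\item[(a)] Fix $0=\tau_0<\dots<\tau_p$. Consider all strategies that choose $u$ on $[\tau_i,\tau_{i+1})$ from the entire record up to time $\tau_i/\epsilon^2$. The minimum of $\EE\,v(\Red\rho^\epsilon(\tau_p/\epsilon^2))$ over these strategies converges to the optimal cost for~\eqref{eq:slow}. An optimal feedback for~\eqref{eq:slow}, evaluated at $\Red\rho^\epsilon$, is asymptotically optimal.
\item[(b)] Let $u$ be fixed, and suppose that $P^u_\tau v$ converges uniformly to a constant as $\tau\to\infty$. Then
\[
\sup_{\tau\ge0}\big|\EE\,v(\Red\rho^\epsilon(\tau/\epsilon^2))-P^u_\tau v(\rho_0)\big|\to0 .
\]
\end{itemize}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}(ii) and compactness, $P^u_\tau v$ is continuous, and the convergence is uniform over initial states in $\mathcal P$. For Lipschitz $v$, the expectation $\EE\,v(\Red\rho^\epsilon(t))$ is Lipschitz in the initial state, uniformly in $\epsilon$ and $t$, because instruments have norm one. So, for continuous $v$ and fixed $\tau$,
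\begin{equation}\label{eq:unif}
\EE_\rho\,v(\Red\rho^\epsilon(\tau/\epsilon^2))-P^u_\tau v(\Red\rho)\to0\quad\text{uniformly as }\epsilon\to0\text{ and }\operatorname{dist}(\rho,\mathcal P)\to0 .
\end{equation}
For (a), put $v_p=v$ and $v_i=\min_uP^u_{\tau_{i+1}-\tau_i}v_{i+1}$. Let $\rho_i$ be the full filter at the $i$th sampling time. By~\eqref{eq:unif} and Theorem~\ref{thm:main}(iii),
\[
\EE\,v_{i+1}(\Red\rho_{i+1})\ge\EE\,v_i(\Red\rho_i)-o(1),
\]
uniformly over strategies. Equality holds up to $o(1)$ for the minimizing feedback. Sum over $i$.

For (b), choose $\tau_*$ such that $P^u_\tau v$ is close to its limit for all $\tau\ge\tau_*$. For $\tau\le\tau_*+1$ use Theorem~\ref{thm:main}(ii). For larger $\tau$, condition on the slow time $\tau-\tau_*$ and use~\eqref{eq:unif} and Theorem~\ref{thm:main}(iii).
\end{proof}

\section{Two examples}\label{sec:ex}

\emph{Readout by resonance fluorescence.} Let $A$ be a two-level atom with Hamiltonian $\sigma_x/2$ and a perfectly counted jump operator $\sqrt2\ket g\bra e$. Its stationary excited population is $1/6$, and we take $F=\ket e\bra e-1/6$. Each click resets the atom, so (A3) holds. With $\lambda F$ added to the Hamiltonian, the amplitude of a waiting time $t$ is
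\[
\psi(t,\lambda)=-\frac i{\sqrt2}\,e^{-t/2-i\lambda t/3}\,\frac{\sinh\kappa t}\kappa,\qquad \kappa^2=\frac{i\lambda}2-\frac{\lambda^2}4 .
\]
At $\lambda=0$ the waiting time has density $t^2e^{-t}/2$ and mean $3$. It contributes
\[
\partial_\lambda\log\psi=i\phi(t),\qquad \phi(t)=\frac{t^2}{12}-\frac t3,
\]
to $\zeta$. This $\phi$ has mean $0$ and variance $1/2$, so the variance per unit time is $1/6$. Formula~\eqref{eq:Ls} gives $\LL_s=\frac16\DD[B]$, and the slow filter is
\[
d\rho_s=\tfrac16\DD[B]\rho_s\,d\tau+\tfrac i{\sqrt6}[B,\rho_s]\,dW .
\]
The evolution is unitary: the arrival times of the photons allow all the dephasing to be undone. The squared correlation of $\phi(t)$ and $t$ is $2/3$. So the total count, which is what a low-pass photocurrent provides, accounts for only two thirds of the phase variance.

\emph{Assumption (A3) cannot be dropped.} This example is in the spirit of Kaijser's classical one~\cite{Kai}. Let $A$ and $B$ be qubits. On $A$, take a perfectly counted jump operator $\sigma_x$ and an unmonitored one $\sigma_z$. Let $H=\frac\epsilon2\sigma_z\otimes\sigma_z$. Then (A1) and (A2) hold with $\bar\sigma=1/2$. Start from $\bar\sigma\otimes\frac12(1+\sigma_x)$.

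The counting process $N_t$ is Poisson. The value of $\sigma_z$ on $A$ is $\pm(-1)^{N_t}$, and the record never reveals the sign. Hence
\[
\Red\rho^\epsilon(\tau/\epsilon^2)=\tfrac12\big(1+\sigma_x\cos\alpha^\epsilon_\tau\big),\qquad
\alpha^\epsilon_\tau=\epsilon\int_0^{\tau/\epsilon^2}(-1)^{N_t}\,dt ,
\]
and $\alpha^\epsilon$ converges to a standard Wiener process $W$. The limiting Bloch coordinate $x=\cos W$ is continuous, with quadratic variation $(1-x^2)\,d\tau$. For a continuous solution of any equation of the form~\eqref{eq:slow} that stays on this axis, the rate of quadratic variation is a sum of squares of real polynomials in $x$. The polynomial $1-x^2$ is not such a sum. So the average state has a slow Lindblad equation, while the conditional state obeys no stochastic master equation on $B$.

\section*{Conclusion}

When the fast filter forgets its initial state, the elimination of the fast variables extends from the average state to the conditional state. The result is again a quantum filter, and it can be used to design sampled feedback. For detectors of efficiency below one, the forgetting property follows from the relaxation of the average fast dynamics.

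The theorem is restricted to finite dimension and to one slow subsystem with no motion at order $\epsilon$, and it gives no rate of convergence. The second example suggests that, without forgetting, the unresolved part of the meter has to be kept among the slow variables. We have not proved a general statement of that kind.

\appendix[Stability of the fast filter]

\begin{proof}[Proof of Lemma~\ref{lem:forget}]
If $\dim\HH_A=1$, then~\eqref{eq:fa} is trivial. Otherwise let $s_1(y)\ge s_2(y)$ be the two largest singular values of $\II^A_y$ for the Hilbert--Schmidt norm. By positivity and faithfulness, $cs_1\le\Tr\II^A_y\bar\sigma\le Cs_1$. In particular $\int s_1\,dy\le C$.

States span all operators, so (A3) says that the left side of~\eqref{eq:fa} tends to zero. The approximating map has rank at most one, so $\int s_2\,dy\to0$. By Cauchy--Schwarz,
\[
u_\ell=\int\sqrt{s_1s_2}\,dy\to0 .
\]
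Now $s_1s_2$ is the norm of the exterior square of $\II_y^A$, and $dy$ is a product measure. So $u_{\ell+\ell'}\le u_\ell u_{\ell'}$, and therefore $u_\ell\le Ce^{-c\ell}$. Finally,
\[
\II^A_yX-\sigma_y\Tr\II^A_yX=\frac{\Tr(\II^A_y\bar\sigma)\,\II^A_yX-\Tr(\II^A_yX)\,\II^A_y\bar\sigma}{\Tr\II^A_y\bar\sigma}.
\]
The numerator is a fixed linear function of $\II^A_yX\wedge\II^A_y\bar\sigma$. The quotient is thus at most $Cs_2\|X\|_1\le C\sqrt{s_1s_2}\,\|X\|_1$. This proves~\eqref{eq:fa}.

Let $\Pi$ be the projector onto $\HH_A\otimes\HH_B$. For $Y\ge0$ we have $\|Y-\Pi Y\Pi\|_1\le2\sqrt{\Tr Y\,\Tr(1-\Pi)Y}$. By (A1) and Cauchy--Schwarz, compressing by $\Pi$ after the first half of the record costs $Ce^{-c\ell}$. On the second half the instrument is then $\II^A\otimes1$, and~\eqref{eq:fa} gives~\eqref{eq:fb}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eff}]
Consider one step without clicks, and write the linear equation for $\II^A_y$ in Stratonovich form. Up to a scalar, its drift is
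\[
\LL'X=Z'X+XZ'^\dag+\sum_{k\ \mathrm{unmonitored}}L_k^AXL_k^{A\dag},\qquad
Z'=Z^A-\frac12\sum_{k\ \mathrm{homodyne}}(L_k^A)^2 .
\]
Every monitored operator is a multiple of an unmonitored one. So a nonzero subspace invariant under $Z'$ and the unmonitored operators is invariant under $Z^A$ and all the $L^A_k$. It then carries a stationary state, so it equals $\HH_A$ by (A1).

Hence the completely positive semigroup $e^{t\LL'}$ is irreducible. In finite dimension, such a semigroup sends nonzero positive operators to positive definite ones for $t>0$~\cite{JPW}. By the support theorem~\cite{SV}, $\II^A_y$ lies in any given neighbourhood of a fixed positive multiple of $e^{\LL'}$ on a set of records of positive reference measure.

Choose the neighbourhood small. On that set of records, $\Tr\II^A_y\sigma\ge c$ for all states $\sigma$, and the image of $\II^A_y$ has diameter at most some $d<\infty$ in Hilbert's projective metric. Such a step therefore occurs with conditional probability bounded below, whatever the past. By Birkhoff's theorem it contracts the projective metric by the factor $\tanh(d/4)$, and no step expands that metric~\cite{RKW}. Almost surely there are infinitely many such steps. The projective distance controls the trace distance, so the two filters merge almost surely. Bounded convergence gives (A3).
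\end{proof}

\end{document}
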